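\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[A short proof of almost sure typicality]
{A short proof of almost sure typicality for one-parameter families of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37E05; 37A05.}

\begin{abstract}
Consider a family $T_a$ of piecewise expanding interval maps, each with a unique absolutely
continuous invariant probability measure $\mu_a$, and a marked point $X(a)$. Schnellmann proved
that $X(a)$ is typical for $\mu_a$ for almost every $a$ under three conditions: transversality,
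uniform bounds on the densities, and monotone dependence of the symbolic dynamics on $a$.
We give a short proof which uses transversality alone. It never compares the dynamics of two maps
of the family, and it takes nothing from ergodic theory beyond Birkhoff's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that to each $a$ in an interval $I$ we have attached a piecewise expanding map
$T_a$ of $[0,1]$ with exactly one absolutely continuous invariant probability measure (a.c.i.p.)
$\mu_a$. A point $x$ is {\em typical\/} for $\mu_a$ if
$$
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\varphi(T_a^j(x))=\int\varphi\,d\mu_a
\qquad\text{for all }\varphi\in C^0([0,1]).
$$
When $a$ is fixed, Lebesgue almost every point is typical \cite{liyorke}. Now mark one point $X(a)$
for each parameter and write $x_n(a)=T_a^n(X(a))$. The main theorem of Schnellmann
\cite[Section~2.3]{s1} gives the conclusion
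\begin{center}
{\em the parameters $a$ for which $X(a)$ is not typical for $\mu_a$ form a null set}
\end{center}
under three conditions. Condition~(I), transversality, makes $x_n'(a)$ comparable to
$(T_a^n)'(X(a))$. Condition~(II) bounds the density of $\mu_a$ above and below on its support,
uniformly in $a$. Condition~(III) asks that the symbolic dynamics of $T_a$ grow with $a$, and it
controls the position and size of the images of corresponding monotonicity intervals.
We give a short, self-contained proof of this theorem, which also shows that (II) and (III) can be
deleted (Theorem~\ref{t.main}).

For maps whose slope has constant modulus, results of this kind go back to Schmeling
\cite{schmeling}, Bruin \cite{bruin}, and Faller and Pfister \cite{fp}. For general families we know
of three proofs. The one in \cite{s1} adapts a method of Benedicks and Carleson \cite{bc}. It bounds
all moments of the frequency of visits to an interval, by matching parameter intervals with
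monotonicity intervals of one nearby map. Persson \cite{persson} follows the same scheme with an
auxiliary map outside the family, and so trades (III) for covering and large image assumptions.
Finally, \cite[Theorem~3.5]{s2} derives typicality from an almost sure invariance principle, which
needs uniform Lasota--Yorke inequalities and a further hypothesis on the parameter partitions.

Our argument rests on two independent lemmas. Cut the itinerary of $X(a)$ into blocks
$v_1,v_2,\dots$ of length $m$, and give the words of length $m$ weights $q(w)\ge0$ of total sum less
than $1$. The first lemma says that
\begin{equation}\label{eq.intro}
q(v_1)\cdots q(v_k)\,|x_{km}'(a)|\longrightarrow0\qquad\text{as }k\to\infty,
\end{equation}
for almost every $a$. This comes from a change of variables. Since rational weights suffice, one
null set serves for all $m$ and $q$, and therefore {\em the weights may be chosen after the
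parameter}. The second lemma concerns the single map $T_a$. It says that if $\int f\,d\mu_a<0$,
then for suitable $m$ and $t>0$ we may take for $q(w)$ the supremum of $e^{tS_mf}/|(T_a^m)'|$ over
the points with itinerary $w$, where $S_mf$ is the Birkhoff sum. With this choice the derivatives in
\eqref{eq.intro} cancel by transversality, leaving $S_{km}f(X(a))\to-\infty$. Typicality follows.
Thus we need no moment estimates, no distortion bounds across parameters, no spectral theory, and no
information on how $\mu_a$ depends on $a$.

The ingredients have precedents. Measuring bad parameters through their itineraries is the approach
of \cite{fp}, where it is done with topological entropy, and pressure sums over parameter intervals
appear in \cite{ap}. The first lemma is an analogue of Barron's almost sure lower bound for code
lengths \cite{barron}. The second is a negative pressure statement of the sort used for large
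deviations in phase space (see \cite{young,keller}), and its main estimate is a counting form of
the Lasota--Yorke inequality \cite{lasota,rychlik}. What we add is the combination above, which
removes any need for the second lemma to be uniform in $a$.

Section~\ref{s.families} states the theorem, Section~\ref{s.proof} deduces it from the two lemmas,
and Section~\ref{s.lemmas} proves them. Section~\ref{s.transversal} gives a version in which
transversality is tested at each parameter separately.

\section{Piecewise expanding one-parameter families}\label{s.families}

\subsection{Preliminaries}\label{ss.prel}
Fix a bounded interval $I$ and constants $\la>1$ and $L>0$. For each $a\in I$ we are given a map
$T_a:[0,1]\to[0,1]$ and points $0=b_0(a)<\dots<b_p(a)=1$. On each interval
$B_i(a)=(b_{i-1}(a),b_i(a))$ the map $T_a$ is $C^1$, its derivative $T_a'$ is $L$-Lipschitz, and
$|T_a'|\ge\la$. The dependence on $a$ is as in \cite{s1}.
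\begin{itemize}
\item[(i)] The integer $p$ does not depend on $a$, and the functions $b_i$ are $L$-Lipschitz.
\item[(ii)] On any parameter interval on which a given $x$ is never one of the points $b_i(a)$, the
function $a\mapsto T_a(x)$ is $C^1$, and $a\mapsto T_a(x)$ and $a\mapsto T_a'(x)$ are $L$-Lipschitz.
\end{itemize}
Integrating the last bound in $x$ shows that $\partial_aT_a(x)$ is locally $L$-Lipschitz in $x$.
Hence $(a,x)\mapsto T_a(x)$ is $C^1$ off the graphs of the $b_i$. As in \cite{s1}, we assume
throughout that each $T_a$ has exactly one a.c.i.p.\ $\mu_a$, which is then ergodic. Lebesgue
measure is written $|\cdot|$.

\subsection{Partitions}
Let $\A=\{1,\dots,p\}$. The {\em cylinder\/} of a word $w=w_0\dots w_{n-1}\in\A^n$ is
$$
[w]_a=\{x\in[0,1]\ ;\ T_a^j(x)\in B_{w_j}(a)\text{ for }0\le j<n\}.
$$
It is an open interval, possibly empty, on which $T_a^n$ is $C^1$ and strictly monotone. The
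cylinders of length $n$ are disjoint and cover all but finitely many points of $[0,1]$. The supremum
of a positive function over an empty cylinder is taken to be $0$.

Let $X:I\to[0,1]$ be piecewise $C^1$ and put $x_n(a)=T_a^n(X(a))$. Let $I_0$ be the interior of $I$
without the finitely many break points of $X$, and set
$$
I_{n+1}=\{a\in I_n\ ;\ x_n(a)\ne b_i(a)\text{ for }0\le i\le p\},\qquad
I_\infty=\bigcap_{n\ge0}I_n.
$$
By induction, $I_n$ is open and $x_n$ is $C^1$ on $I_n$.

\subsection{Main statement}
We use the lower bound in the transversality condition of \cite{s1}.
\begin{itemize}
\item[(I$'$)] There is $C_0\ge1$ such that $|(T_a^n)'(X(a))|\le C_0|x_n'(a)|$ for all $n\ge1$ and
$a\in I_n$.
\end{itemize}

\begin{Thm}\label{t.main}
Let $T_a$, $a\in I$, be a family as in Section~\ref{ss.prel}, and let $X:I\to[0,1]$ be a piecewise
$C^1$ map satisfying {\rm(I$'$)}. Then $X(a)$ is typical for $\mu_a$ for Lebesgue almost every
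$a\in I_\infty$.
\end{Thm}

\begin{Rem}
This contains the main theorem of \cite{s1}. Indeed, condition~(I) there says that for each $n$ all
but finitely many $a\in I$ belong to $I_n$, have $X(a)\in\operatorname{supp}\mu_a$, and satisfy
$$
C_0^{-1}\le|x_n'(a)/(T_a^n)'(X(a))|\le C_0.
$$
By continuity these bounds hold on all of $I_n$. So (I$'$) holds and $I\setminus I_\infty$ is
countable, and we obtain typicality for almost every $a\in I$. The other hypotheses of that theorem,
namely (II), (III), and the continuity property (iii) of the supports, are not needed.
\end{Rem}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

Given $a\in I_\infty$ and a block length $m$, define words $v_1(a),v_2(a),\ldots\in\A^m$ by
$$
x_{(k-1)m}(a)\in[v_k(a)]_a,\qquad k\ge1.
$$
When $a$ is fixed, write $S_nf=\sum_{j=0}^{n-1}f\circ T_a^j$.

\begin{Lem}\label{l.parameter}
Assume {\rm(I$'$)}. There is a null set $N$ such that, for every $a\in I_\infty\setminus N$, every
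$m\ge1$, and every $q:\A^m\to[0,\infty)$ with $\sum_wq(w)<1$,
$$
\lim_{k\to\infty}q(v_1(a))\cdots q(v_k(a))\,|x_{km}'(a)|=0.
$$
\end{Lem}

\begin{Lem}\label{l.phase}
Let $a\in I$ and let $f:[0,1]\to\mathbb R$ be Lipschitz with $\int f\,d\mu_a<0$. Then there are
$m\ge1$ and $t>0$ such that
\begin{equation}\label{eq.pressure}
\sum_{w\in\A^m}\ \sup_{[w]_a}\frac{e^{tS_mf}}{|(T_a^m)'|}<1.
\end{equation}
\end{Lem}

To deduce the theorem, fix $a\in I_\infty\setminus N$, a Lipschitz function $\varphi$, and
$\vep>0$. Apply Lemma~\ref{l.phase} to $f=\varphi-\int\varphi\,d\mu_a-\vep$, and let $q(w)$ be the
term of \eqref{eq.pressure} indexed by $w$. The chain rule and (I$'$) give
\begin{align*}
e^{tS_{km}f(X(a))}&\le q(v_1(a))\cdots q(v_k(a))\,|(T_a^{km})'(X(a))|\\
&\le C_0\,q(v_1(a))\cdots q(v_k(a))\,|x_{km}'(a)|.
\end{align*}
By Lemma~\ref{l.parameter} the right side tends to $0$, so $S_{km}f(X(a))<0$ for all large $k$.
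Since $f$ is bounded, the whole sequence $S_nf(X(a))$ is bounded above. Therefore
$$
\limsup_{n\to\infty}\frac1nS_n\varphi(X(a))\le\int\varphi\,d\mu_a+\vep.
$$
Letting $\vep\to0$, and doing the same for $-\varphi$, we get
$\frac1nS_n\varphi(X(a))\to\int\varphi\,d\mu_a$. Lipschitz functions are dense in $C^0([0,1])$, so
$X(a)$ is typical for $\mu_a$.\qed

\section{Integrating over the parameter space, and summing over the cylinders of one map}
\label{s.lemmas}

\subsection{Proof of Lemma~\ref{l.parameter}}
Choose $l\ge1$ with $\la^l>C_0L$. By (I$'$), we have $|x_n'|>L$ on $I_n$ for all $n\ge l$. The open
set $I_l$ contains $I_\infty$ and has countably many components, so it is enough to work in one
component $J$. For a word $w$ put $J_w=\{a\in J\ ;\ X(a)\in[w]_a\}$. The next observation is also
used in \cite[Section~4.1]{s1}.

\begin{Claim}
For $n\ge l$ and $w\in\A^n$, the set $J_w$ is an open interval, possibly empty, and
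$\int_{J_w}|x_n'(a)|\,da\le1$.
\end{Claim}

\begin{proof}
If $n=l$, then $J_w$ is $J$ or empty, because on $J$ the continuous functions $x_0,\dots,x_{l-1}$
never meet the continuous functions $b_i$. Suppose that $n\ge l$, $w\in\A^n$, and $J_w$ is an open
interval. Since $J_w\subset I_n$, either $x_n'>L$ throughout $J_w$ or $x_n'<-L$ throughout $J_w$.
Hence $\int_{J_w}|x_n'|=|x_n(J_w)|\le1$. Moreover, by (i), each function $x_n-b_i$ is continuous and
strictly monotone on $J_w$. So for every $i\in\A$ the set
$$
J_{wi}=\{a\in J_w\ ;\ x_n(a)-b_{i-1}(a)>0\}\cap\{a\in J_w\ ;\ x_n(a)-b_i(a)<0\}
$$
is an open interval, which completes the induction.
\end{proof}

Fix $m$ and $q$ with $\theta=\sum_wq(w)<1$. For $km\ge l$, split $J\cap I_\infty$ according to the
first $k$ blocks of the itinerary. The claim gives
$$
\int_{J\cap I_\infty}q(v_1(a))\cdots q(v_k(a))\,|x_{km}'(a)|\,da
\le\sum_{u_1,\dots,u_k\in\A^m}q(u_1)\cdots q(u_k)=\theta^k.
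$$
These integrals have a finite sum over $k$, so the integrands tend to $0$ outside a null set. Let
$N$ be the union of these null sets over all $J$, all $m$, and all rational-valued $q$ with sum less
than $1$. This is a countable union. Every $q$ in the lemma is bounded above by a rational-valued
one whose sum is still less than $1$, so $N$ has the required property.\qed

\subsection{Proof of Lemma~\ref{l.phase}}
The parameter is fixed and we drop it from the notation. All constants may depend on it. For
$w\in\A^n$ put
$$
g(w)=\sup_{[w]}\frac1{|(T^n)'|},\qquad\text{and let}\qquad Z_n=\sum_{w\in\A^n}g(w).
$$
If $x,y\in[w]$, then $|T^j(x)-T^j(y)|\le\la^{j-n}$ for $0\le j<n$. So for any $\psi$ which is
$K$-Lipschitz on each $B_i$,
\begin{equation}\label{eq.osc}
|S_n\psi(x)-S_n\psi(y)|\le K/(\la-1),\qquad x,y\in[w].
\end{equation}
For $\psi=\log|T'|$ this gives $g(w)|(T^n)'|\le D$ on $[w]$, where $D=e^{L/(\la-1)}$. Integrating
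over $[w]$, we get
\begin{equation}\label{eq.dist}
g(w)\,|T^n[w]|\le D\,|[w]|.
\end{equation}

\medskip\noindent{\em Step 1. Comparing $g$ with length.}
Let $\delta_r>0$ be the length of the shortest non-empty cylinder $[v]$, $v\in\A^r$. We show that,
for $n,r\ge1$ and $W\subset\A^{n+r}$,
\begin{equation}\label{eq.ly}
\sum_{w\in W}g(w)\le2\la^{-r}Z_n+\frac D{\delta_r}\sum_{w\in W}|[w]|.
\end{equation}
Consider $w\in W$ with $[w]\ne\emptyset$ and write $w=uv$, where $u\in\A^n$ and $v\in\A^r$. Then
$T^n[w]=T^n[u]\cap[v]$. If $[v]\subset T^n[u]$, then $|T^{n+r}[w]|\ge|[v]|\ge\delta_r$, and
\eqref{eq.dist} gives $g(w)\le D|[w]|/\delta_r$. Otherwise $[v]$ contains an endpoint of the
interval $T^n[u]$. For each $u$ this happens for at most two words $v$, and for these we use
$g(uv)\le\la^{-r}g(u)$. This proves \eqref{eq.ly}.

Taking $W=\A^{n+r}$, with $r$ fixed so that $\la^r\ge4$, we find $Z_{n+r}\le Z_n/2+D/\delta_r$ for
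all $n\ge1$. Hence $M=\sup_nZ_n$ is finite.

\medskip\noindent{\em Step 2. We have $S_nf/n\to\int f\,d\mu$ Lebesgue almost everywhere.}
This is classical, but it follows quickly from Step~1. Let $E$ be the Borel set where the
convergence fails. Then $T^{-1}E=E$, and $\mu(E)=0$ by Birkhoff's theorem. If $|E|>0$, define
probability measures
$$
\nu_n(F)=\frac1{n|E|}\sum_{j=1}^n|E\cap T^{-j}F|.
$$
Since $|T^{-j}F|\le Z_j|F|$, they have densities bounded by $M/|E|$. Along a subsequence the
densities converge weakly in $L^2$, so there is an absolutely continuous probability $\nu$ with
$\nu_n(F)\to\nu(F)$ for all Borel sets $F$. As $|\nu_n(T^{-1}F)-\nu_n(F)|\le1/n$ and $\nu_n(E)=1$,
the measure $\nu$ is an a.c.i.p.\ with $\nu(E)=1$. This contradicts the uniqueness of $\mu$.

\medskip\noindent{\em Step 3. The choice of $m$ and $t$.}
Take $c>0$ with $\int f\,d\mu<-c$. Let $W_m$ be the set of $w\in\A^m$ such that $S_mf>-cm$ at some
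point of $[w]$. By \eqref{eq.osc}, on all of these cylinders
$$
S_mf>-cm-\operatorname{Lip}(f)/(\la-1).
$$
So their total length tends to $0$ as $m\to\infty$, by Step~2. Now \eqref{eq.ly} gives
$\limsup_m\sum_{w\in W_m}g(w)\le2\la^{-r}M$ for every $r$, that is,
\begin{equation}\label{eq.bad}
\lim_{m\to\infty}\sum_{w\in W_m}g(w)=0.
\end{equation}
Choose $s>0$ with $Me^{-cs}\le1/2$ and put $t=s/m$. Treating the words outside and inside $W_m$
separately, we obtain
$$
\sum_{w\in\A^m}\ \sup_{[w]}\frac{e^{tS_mf}}{|(T^m)'|}
\le Me^{-cs}+e^{s\|f\|_\infty}\sum_{w\in W_m}g(w).
$$
By \eqref{eq.bad}, this is less than $1$ when $m$ is large.\qed

\section{Transversal parameters}\label{s.transversal}

For the $\beta$-transformations, unimodal maps, and Markov maps of \cite[Sections~5--8]{s1},
Theorem~\ref{t.main} makes the verification of (II) and (III) unnecessary. Combined with the
derivative computation of \cite[Section~2.4]{s1}, which we repeat in a short form, it also gives a
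statement about an arbitrary marked point. Put
$$
\Lambda_0=\frac{\sup_{a,x}|\partial_aT_a(x)|}{\la-1},
$$
the supremum being taken off the graphs of the $b_i$.

\begin{Cor}
Let $T_a$, $a\in I$, be as in Section~\ref{ss.prel} and let $X:I\to[0,1]$ be any piecewise $C^1$
map. For almost every $a\in I_\infty$, either $X(a)$ is typical for $\mu_a$, or
$|x_n'(a)|\le\Lambda_0$ for all $n\ge0$.
\end{Cor}

\begin{proof}
On $I_{n+1}$ we have $x_{n+1}'=T_a'(x_n)x_n'+(\partial_aT_a)(x_n)$, and therefore
$$
|x_{n+1}'|-\Lambda_0\ge|T_a'(x_n)||x_n'|-\la\Lambda_0\ge|T_a'(x_n)|\,(|x_n'|-\Lambda_0).
$$
The parameters in $I_\infty$ for which the second alternative fails are covered by the components
$J$ of the open sets $\{a\in I_j\ ;\ |x_j'(a)|>\Lambda_0+\kappa\}$, where $j\ge0$ and
$\kappa\in(0,1)$ is rational. There are countably many such components. On $J\cap I_{j+n}$,
iterating the inequality above gives $|x_{j+n}'(a)|\ge\kappa|(T_a^n)'(x_j(a))|$. This is (I$'$) for
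the marked point $x_j$ on $J$. By Theorem~\ref{t.main}, the point $x_j(a)$, and with it $X(a)$, is
typical for almost every $a\in J\cap I_\infty$.
\end{proof}

The second alternative cannot be left out, since $X(a)$ may be a periodic point of $T_a$ for every
$a$.

\end{document}
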